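\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Edge Covers and a Checkerboard: A Short Proof of the\\
$(3/2+\varepsilon)$-Approximation for Bipartite Traveling Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Xiao gave a randomized $O(n^3)$-time $(3/2+\varepsilon)$-approximation
algorithm for the bipartite traveling tournament problem. We give a short proof
of a slightly stronger result: a deterministic $O(n^3)$-time algorithm with
ratio $3/2+6/(n-1)$ for every $n\ge2$. The road trips come from a minimum-weight
edge cover. The timetable is a cyclic Latin square whose venues are colored like
a checkerboard.
\end{abstract}

\section{Introduction}

In the \emph{bipartite traveling tournament problem} (BTTP) we are given two
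leagues $X$ and $Y$ of $n$ teams each, and a nonnegative symmetric distance $w$
on $X\cup Y$ that satisfies the triangle inequality. A \emph{schedule} lasts $2n$
days. Every team plays one game a day, and every $x\in X$ and $y\in Y$ meet once
at the home of $x$ and once at the home of $y$. The schedule is \emph{feasible} if
\begin{itemize}
\item no two teams meet on consecutive days, and
\item no team has more than three consecutive home games or more than three
consecutive away games.
\end{itemize}
Each team starts at home, travels directly from venue to venue, and returns home
at the end. The goal is to find a feasible schedule of minimum total travel; this
minimum is denoted by $\OPT$. For $n=1$ no schedule is feasible, so we assume
$n\ge2$.

\paragraph{Previous results.}
Hoshino and Kawarabayashi introduced BTTP and proved it NP-hard~\cite{HK11}. They
later gave a $(2+\varepsilon)$-approximation for $n$ divisible by
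three~\cite{HK13}. Zhao and Xiao~\cite[Theorem~12]{ZX} proved that for every $n$
and every fixed $\varepsilon>0$ there is a randomized
$(3/2+\varepsilon)$-approximation running in $O(n^3)$ time. They also showed how
to derandomize it in polynomial time. We know of no better ratio and of no other
proof of their theorem.

\paragraph{Our result.}
We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
For every $n\ge2$, a feasible schedule of total travel at most
\[
\Bigl(\frac32+\frac{6}{n-1}\Bigr)\OPT
\]
can be computed deterministically in $O(n^3)$ time. Hence, for every fixed
$\varepsilon>0$, BTTP has a deterministic $O(n^3)$-time
$(3/2+\varepsilon)$-approximation algorithm.
\end{theorem}

The second statement follows from the first by using exhaustive search when
$n<1+6/\varepsilon$. The algorithm of~\cite{ZX} likewise solves small instances
exactly, namely those with $n<23328\lceil1/\varepsilon\rceil^3$.

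\paragraph{What is new.}
As in~\cite{HK13,ZX}, we split each league into short paths, which the teams of
the other league use as road trips. In those papers every path has exactly three
teams, and this causes much of the work in~\cite{ZX}. There the paths are
obtained by computing a minimum cycle packing, opening its cycles, patching them
together, and cutting again. The leftover teams are accommodated using
super-teams, two kinds of super-games and a special final phase, whose cost is
controlled by a random labeling.

Two observations replace all of these steps.
\begin{enumerate}
\item A one-line rule schedules paths of \emph{mixed} sizes, for every $n$
(Lemma~\ref{lem:schedule}). No teams are left over.
\item Once mixed sizes are allowed, the components of a minimum-weight edge cover
are good enough as paths (Lemmas~\ref{lem:cover} and~\ref{lem:lower}).
\end{enumerate}

An \emph{edge cover} of a league is a set of edges of the complete graph on that
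league that touches every team. The only result we use without proof is the
classical fact that \emph{a minimum-weight edge cover of a complete graph with
$n\ge 2$ vertices and nonnegative weights can be found in $O(n^3)$ time}, by one
weighted matching computation~\cite[Chapters~26--27]{Sch}.

\paragraph{Borrowed ideas.}
Inequality~\eqref{eq:radial} below is the radial bound of Haimovich and Rinnooy
Kan~\cite{HR}, used for BTTP in~\cite{HK13}. The trip-by-trip accounting
for~\eqref{eq:lower} is modeled on~\cite[Lemma~8]{ZX}, which bounds a cycle
packing instead of an edge cover; see also~\cite{ZXcvrp}. Cyclic Latin squares
are standard in timetabling, and the schedule of~\cite{HK13} already staggers the
teams of a path by one day. Averaging over the first day of a cyclic schedule is
also a known device; see~\cite{IMM}.

\paragraph{Notation.}
For an edge set, path or walk $H$, let $w(H)$ be its total length. For a team
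$v$, let $r(v)$ be the sum of its distances to the $n$ teams of the other league,
and put
\[
D=\sum_{x\in X}\sum_{y\in Y}w(x,y)=\sum_{x\in X}r(x)=\sum_{y\in Y}r(y).
\]
A \emph{trip} of $v$ is the closed walk that starts at $v$, visits the venues of
a maximal run of its away games, and returns to $v$. Fix an optimal schedule
(Section~\ref{sec:proof} constructs a feasible one, so it exists). Let $\OPT(v)$
be the distance that $v$ travels in it, which is the total length of its trips.

\section{The paths}

\begin{lemma}\label{lem:cover}
In $O(n^3)$ time one can find a minimum-weight edge cover of a league whose
components are paths with two or three vertices.
\end{lemma}

\begin{proof}
Take a minimum-weight edge cover and discard redundant edges one at a time. Now
every edge has an end of degree one, so the components are stars. While some star
has at least three edges, replace two of them, $va$ and $vb$, by the edge $ab$.
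The result is again a cover by disjoint stars. It has fewer edges and, by the
triangle inequality, no larger weight.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $F$ be a minimum-weight edge cover of $Y$. For every $x\in X$,
\begin{align}
r(x)&\le\tfrac32\OPT(x),\label{eq:radial}\\
r(x)+w(F)&\le\tfrac32\OPT(x)+\frac{r(x)}{n-1}.\label{eq:lower}
\end{align}
The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
The trips of $x$ in the optimal schedule partition $Y$ into sets of at most three
teams. Every team $y$ on a trip $T$ satisfies $w(x,y)\le w(T)/2$.
This gives~\eqref{eq:radial}.

Let $z_1$ and $z_2$ be the nearest and second nearest teams of $Y$ to $x$, with
ties broken arbitrarily. Then $w(x,z_2)\le r(x)/(n-1)$. For each trip $T$ we
choose edges inside $Y$ that cover the teams visited by $T$, as in the table
below. The \emph{charge} of $T$ is the weight of these edges plus the sum of
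$w(x,y)$ over the teams $y$ visited by $T$.
\[
\begin{array}{l|l|l}
\text{trip }T&\text{chosen edges}&\text{charge of }T\\ \hline
x\,a\,b\,c\,x&ab,\ bc&=w(T)+w(x,b)\\
x\,a\,b\,x&ab&=w(T)\\
x\,a\,x\ \text{ with }a\ne z_1&az_1&\le w(T)+w(x,z_1)\\
x\,z_1\,x&z_1z_2&\le w(T)+w(x,z_2)
\end{array}
\]
The last two rows use the triangle inequality through $x$. In the first three
rows the charge is at most $\frac32w(T)$, because $w(x,b)\le w(T)/2$ and
$w(x,z_1)\le w(x,a)\le w(T)/2$. The last row occurs at most once. So the total
charge is at most $\frac32\OPT(x)+r(x)/(n-1)$. The chosen edges form an edge
cover of $Y$, so the total charge is at least $r(x)+w(F)$.
\end{proof}

\section{The schedule}

Suppose that each league is partitioned into paths, where a single team counts as
a path. For a team $v$ define
\[
c(v)=\sum_P w(vPv),
\]
where $P$ ranges over the paths of the other league, and $vPv$ is the closed walk
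that leaves $v$, traverses $P$, and returns to $v$.

We will twice need to \emph{split} such a walk, by sending $v$ home between two
consecutive venues $u$ and $u'$. By the triangle inequality, this increases its
length by
\begin{equation}\label{eq:split}
w(u,v)+w(v,u')-w(u,u')\le2\min\{w(v,u),\,w(v,u')\}.
\end{equation}

\begin{lemma}\label{lem:schedule}
Suppose that each league is partitioned into an odd number of paths, each with at
most three vertices. Then a feasible schedule of total travel at most
$\sum_{v\in X\cup Y}c(v)+2D/n$ can be found in $O(n^2)$ time.
\end{lemma}

\begin{proof}
Concatenate the paths of $X$ into a list $x_0,\dots,x_{n-1}$, and say that $x_i$
lies on the $p(i)$-th path. Define $y_0,\dots,y_{n-1}$ and $q(j)$ in the same way
for $Y$. For now, arrange the days in a circle, numbered modulo $2n$. The rule
is:
\begin{quote}
\emph{Teams $x_i$ and $y_j$ meet on days $i+j$ and $i+j+n$. On day $i+j$ the host
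is $y_j$ if $p(i)+q(j)$ is even, and $x_i$ otherwise. On day $i+j+n$ the other
team hosts.}
\end{quote}
The games on day $t$ are the pairs with $i+j\equiv t\pmod n$. So every team plays
exactly once a day, and every pair meets once at each home.

Starting from day $i$, team $x_i$ makes two passes through $Y$: its opponents are
\[
y_0,y_1,\dots,y_{n-1},\quad y_0,y_1,\dots,y_{n-1}.
\]
Within a pass, its status (home or away) is constant along each path and flips
from one path to the next. The number of paths is odd, so each pass ends with the
status with which it began. The two passes have opposite statuses, so the status
also flips at both junctions between the passes. Thus, around the whole circle,
every maximal run of home or away games of $x_i$ corresponds to exactly one path
of $Y$. In particular, every run has length at most three, and the trips of $x_i$
are exactly the walks $x_iPx_i$, of total length $c(x_i)$. The same argument
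applies to $y_j$, which makes two passes through $x_0,\dots,x_{n-1}$ starting
from day $j$.

It remains to cut the circle. Let $W_t$ be the sum of $w(x,y)$ over the games
$\{x,y\}$ of day $t$. The $2n$ numbers $W_t$ sum to $2D$, so some day $s$ has
$W_s\le D/n$. Play the days in the order $s,s+1,\dots,s+2n-1$. No run gets
longer, and the two games of each pair are $n\ge2$ days apart, so the schedule is
feasible. The travel of a team $v$ exceeds $c(v)$ only if $v$ is away on both
days $s-1$ and $s$. In that case one of its trips is split, which
by~\eqref{eq:split} adds at most twice the distance from $v$ to its host on
day~$s$. Each game has one away team, so the total increase is at most
$2W_s\le2D/n$.
\end{proof}

\paragraph{Example.}
Let $n=5$, with paths $x_0x_1\mid x_2x_3\mid x_4$ and
$y_0y_1y_2\mid y_3\mid y_4$. The circular schedule is shown below. An entry is
underlined when the team of $X$ plays away.
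\[
\newcommand{\aw}[1]{\underline{y_{#1}}}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
\text{day}&0&1&2&3&4&5&6&7&8&9\\ \hline
x_0&\aw0&\aw1&\aw2&y_3&\aw4&y_0&y_1&y_2&\aw3&y_4\\
x_1&y_4&\aw0&\aw1&\aw2&y_3&\aw4&y_0&y_1&y_2&\aw3\\
x_2&y_3&\aw4&y_0&y_1&y_2&\aw3&y_4&\aw0&\aw1&\aw2\\
x_3&\aw2&y_3&\aw4&y_0&y_1&y_2&\aw3&y_4&\aw0&\aw1\\
x_4&y_1&y_2&\aw3&y_4&\aw0&\aw1&\aw2&y_3&\aw4&y_0
\end{array}
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Partition $Y$ into the paths of the edge cover $F$ given by
Lemma~\ref{lem:cover}. Each path $P$ has two distinct ends, so
$w(xPx)\le w(P)+\sum_{y\in P}w(x,y)$. Hence
\[
c(x)\le r(x)+w(F)\qquad\text{for every }x\in X.
\]
If the number of paths is even, choose $y\in Y$ with $r(y)\le D/n$ and delete one
edge of $F$ at $y$. This makes the number of paths odd. By~\eqref{eq:split}, it
increases each $c(x)$ by at most $2w(x,y)$, and so increases their sum by at most
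$2r(y)\le2D/n$. In either case, summing~\eqref{eq:lower} over $x\in X$ shows that
the final paths satisfy
\[
\sum_{x\in X}c(x)\le\frac32\sum_{x\in X}\OPT(x)+\frac{D}{n-1}+\frac{2D}{n}.
\]

Partition $X$ in the same way and apply Lemma~\ref{lem:schedule}. We obtain a
feasible schedule of total travel at most
\[
\frac32\OPT+2\Bigl(\frac{D}{n-1}+\frac{2D}{n}\Bigr)+\frac{2D}{n}
\;\le\;\frac32\OPT+\frac{8D}{n-1}.
\]
Summing~\eqref{eq:radial} over all $2n$ teams gives $2D\le\frac32\OPT$, that is,
$8D\le6\,\OPT$. This proves the bound. The two edge covers take $O(n^3)$ time,
and the remaining steps take $O(n^2)$ time.\qed

\end{document}
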